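\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\vk}{\varkappa}
\DeclareMathOperator{\trace}{tr}
\allowdisplaybreaks

\begin{document}

\title[The OU process with general Gaussian noise]
{Statistical analysis of the Ornstein--Uhlenbeck process driven by Gaussian noise with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-sample distribution of the maximum likelihood estimator of a nonzero drift parameter of the Ornstein--Uhlenbeck process, driven by any continuous Gaussian process with stationary increments for which the likelihood exists. In the stable case this gives a necessary and sufficient condition for the classical normal limit, along with the exact rate of convergence. The condition holds for every nondeterministic noise, but not for every noise. The neutrally stable case is solved for nondeterministic noises whose spectral density varies regularly at the origin. The proofs rest on a rank two operator identity, which also shows that Brownian motion is the least informative noise.
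\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{The estimation problem}
Let $V=(V_t,t\ge0)$ be a continuous centered Gaussian process with stationary increments, which starts at zero and does not vanish identically. We wish to estimate $\theta\in\Real$ from the observations $X^T=(X_t,t\in[0,T])$ of the process
\begin{equation}\label{X}
X_t=\theta\int_0^tX_sds+V_t,\quad t\ge0 .
\end{equation}
Nonzero initial conditions are discussed in Section \ref{sec:3}. Denote by $\mu^T_\theta$ the law of $X^T$. We say that \emph{the likelihood exists} if, for each $T>0$, the measures $\mu^T_\theta$, $\theta\in\Real$, are equivalent. As we will see, in this case
\begin{equation}\label{lik}
\frac{d\mu^T_\theta}{d\mu^T_0}(X^T)=\exp\Big(\theta S_T-\frac{\theta^2}2I_T\Big)
\end{equation}
for some statistics $S_T$ and $I_T>0$. The maximum likelihood estimator (m.l.e.) is then $\widehat\theta_T=S_T/I_T$, and the Fisher information is $\I_T(\theta)=\E_\theta I_T$.

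When $V$ is the Brownian motion $B$, the theory is classical \cite{Ku04}. For $\theta<0$,
\begin{equation}\label{AN}
\sqrt T(\widehat\theta_T-\theta)\xrightarrow[T\to\infty]{d}N(0,2|\theta|),
\end{equation}
and the normal approximation has accuracy of order $T^{-1/2}$, see \cite{Bo86}, \cite{KP17}. For $\theta=0$ and $\theta>0$ the limits are the Dickey--Fuller and the Cauchy laws, at rates $T$ and $e^{\theta T}$ respectively.

\subsection{Earlier work}
Beyond the Brownian case the m.l.e. has been studied by transforming $V$ into a martingale. Kleptsyna and Le Breton \cite{KLeB02} did this for the fractional Brownian motion (f.B.m.) $B^H$. For this noise, \eqref{AN} can be found in \cite{BK10} and \cite{BCS}, and the cases $\theta\ge0$ in Tanaka's papers \cite{T13}, \cite{T15}.

Our starting point is the theorem of Chigansky and Kleptsyna \cite{CK19}. They proved \eqref{AN}, with convergence of moments, for the mixed f.B.m. $V=B+B^H$ with independent components. Their argument uses the innovation martingale of \cite{CCK} and two growth conditions on its bracket, which they verify through fine spectral asymptotics of the fractional noise. For the same model, large deviations were studied in \cite{M16} and high frequency observations in \cite{CSZ}.

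In the survey \cite[Section 2.2]{CK24} the same authors observe that Whittle's formula suggests \eqref{AN} for \emph{any} Gaussian noise with stationary increments. They also point out that even the construction of the m.l.e. is unclear in this generality. The closest general result we know is in discrete time. There, Brouste, Cai and Kleptsyna \cite{BCK} proved asymptotic normality for stable autoregressions driven by a regular stationary Gaussian sequence, see also \cite{So18}. Their proof uses the Levinson--Durbin recursion.

In this paper we determine exactly when the prediction in \cite{CK24} is correct for model \eqref{X}, and what happens when it is not.

\subsection{The main results}
The noise is described by its spectral measure $\sigma$. This is an even measure with $\int(1+\lambda^2)^{-1}\sigma(d\lambda)<\infty$, such that
\begin{equation}\label{spec}
\E\Big(\int_0^Tg\,dV\Big)^2=\frac1{2\pi}\int_\Real|\widehat g(\lambda)|^2\sigma(d\lambda),\qquad
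\widehat g(z):=\int_0^Te^{izt}g(t)dt,
\end{equation}
for all \emph{test functions} $g$, that is, real piecewise $C^1$ functions on $[0,T]$. Let $f$ be the density of the absolutely continuous part of $\sigma$. The noise is nondeterministic (its past does not determine its future) if and only if the Szeg\H o--Krein condition holds, see \cite{DM76}:
\begin{equation}\label{Sz}
\int_\Real\frac{\log f(\lambda)}{1+\lambda^2}d\lambda>-\infty .
\end{equation}
For $\theta\ne0$ define
\begin{equation}\label{kappa}
\vk_T(\theta):=\frac1{2\pi}\int_\Real\frac{\sigma(d\lambda)}{\lambda^2+\theta^2}\;\cdot\;
\sup_g\frac{\big(\int_0^Te^{\theta t}g(t)dt\big)^2}{\E\big(\int_0^Tg\,dV\big)^2}.
\end{equation}
The supremum, taken over test functions, measures how well the transient $e^{\theta t}$ can be detected in the noise. For $a>0$ let
$$
\Lambda(a):=\frac a\pi\int_\Real\frac{\sigma(d\lambda)}{\lambda^2+a^2}\;\cdot\;
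\exp\Big(-\frac a\pi\int_\Real\frac{\log f(\lambda)}{\lambda^2+a^2}d\lambda\Big)\in[1,\infty].
$$
This quantity is finite exactly under \eqref{Sz}. Its logarithm is the entropy function of Bessonov and Denisov \cite{BD21}. Below $\eta$ and $\zeta$ are independent $N(0,1)$ variables and $\mathcal C$ is a standard Cauchy variable.

\begin{thm}\label{thm1}
Assume only that the likelihood exists, and let $\theta\ne0$. Then $\sqrt{I_T}(\widehat\theta_T-\theta)\xrightarrow{d}N(0,1)$ and
\begin{equation}\label{main}
\sup_{x\in\Real}\bigg|\P_\theta\big(\widehat\theta_T-\theta\le x\big)-
\P\bigg(\frac{\eta}{\sqrt{\frac T{2|\theta|}+\vk_T(\theta)\zeta^2}}\le x\bigg)\bigg|\xrightarrow[T\to\infty]{}0 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] For $\theta<0$, the limit \eqref{AN} holds if and only if $\vk_T(\theta)=o(T)$, and then all moments converge.
\item[(b)] If $\theta>0$, or if $\theta<0$ and $\vk_T(\theta)/T\to\infty$, then $\sqrt{\vk_T(\theta)}\,(\widehat\theta_T-\theta)\xrightarrow{d}\mathcal C$.
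\item[(c)] Under \eqref{Sz} the likelihood always exists. For each $\theta<0$ we have $\vk_T(\theta)\uparrow\Lambda(|\theta|)/(4\theta^2)$, so that \eqref{AN} holds with all moments. For each $\theta>0$,
\begin{equation}\label{expl}
\frac{e^{\theta T}}{2\theta}(\widehat\theta_T-\theta)\xrightarrow[T\to\infty]{d}\frac{\mathcal C}{\sqrt{\Lambda(\theta)}}.
\end{equation}
\end{enumerate}
\end{thm}

In Section \ref{sec:3} we exhibit a noise for which \eqref{AN} fails for all $\theta<0$, and another for which \eqref{AN} holds although \eqref{Sz} does not. The next result gives the accuracy of \eqref{AN}. Here $\Phi$ and $\varphi$ are the standard normal distribution function and density.

\begin{thm}\label{thm2}
Assume that the likelihood exists. Let $\theta<0$ and let $F_T$ be the distribution function of $\sqrt{T/(2|\theta|)}\,(\widehat\theta_T-\theta)$. Then for all $T\ge1$
$$
\sup_{x}\bigg|F_T(x)-\Phi(x)-\Big(\frac{1+x^2}{\sqrt{2|\theta|T}}+\frac{|\theta|\vk_T(\theta)}{T}\,x\Big)\varphi(x)\bigg|
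\le C\bigg(\frac1T+\Big(\frac{\vk_T(\theta)}T\Big)^{3/2}\bigg),
$$
where $C$ depends on $\theta$, but not on the noise. Consequently, whenever \eqref{AN} holds, $\sup_x|F_T(x)-\Phi(x)|$ is of exact order $T^{-1/2}+\vk_T(\theta)/T$. Under \eqref{Sz},
\begin{equation}\label{BE}
\sup_x|F_T(x)-\Phi(x)|=\frac1{\sqrt{\pi e|\theta|T}}+O\Big(\frac1T\Big).
\end{equation}
\end{thm}

Thus for nondeterministic noises even the first correction to \eqref{AN} is universal. It has the same form as in the classical autoregression \cite{Ph77}. At $\theta=0$, on the other hand, the limit depends on the noise, and we identify it under an additional assumption.

\begin{thm}\label{thm3}
Assume \eqref{Sz}. Suppose that near the origin $\sigma$ is absolutely continuous, with density regularly varying at $0$ of index $1-2H$, $H\in(0,1)$. Let the true parameter be $\theta=c/T$ with a fixed $c\in\Real$. Then $T\widehat\theta_T$ converges in distribution, with all moments, to the m.l.e. in the model with noise $B^H$, parameter $c$ and observation interval $[0,1]$.
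\end{thm}

The mixed f.B.m. has spectral density $f_H(\lambda)=1+\Gamma(2H+1)\sin(\pi H)|\lambda|^{1-2H}$. It satisfies \eqref{Sz} and varies regularly at $0$ with index $\min(0,1-2H)$. Hence the theorem of \cite{CK19} is completed as follows.

\begin{cor}
Let $V=B+B^H$, $H\in(0,1)$. For $\theta<0$, \eqref{AN} holds with all moments and with the rate \eqref{BE}. For $\theta=0$, $T\widehat\theta_T$ converges to $\int_0^1B\,dB/\int_0^1B^2dt$ if $H\le\frac12$, and to the m.l.e. for the pure f.B.m. on $[0,1]$ if $H>\frac12$. For $\theta>0$, \eqref{expl} holds with
$$
\Lambda(\theta)=\big(1+\Gamma(2H+1)\theta^{1-2H}\big)\exp\Big(-\frac1\pi\int_\Real\frac{\log f_H(\theta\lambda)}{1+\lambda^2}d\lambda\Big).
$$
\end{cor}

For the pure f.B.m. $\Lambda\equiv1/\sin(\pi H)$, and \eqref{expl} agrees with the limit in \cite{T15}. Our last result is nonasymptotic. Let
$$
\I^\circ_T(\theta)=\frac{e^{2\theta T}-1-2\theta T}{4\theta^2},\qquad \I^\circ_T(0)=\frac{T^2}2,
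$$
be the Fisher information for $V=B$.

\begin{thm}\label{thm4}
Assume that the likelihood exists. There is a continuous function $r_T\ge0$ on $[0,\infty)$ such that for all $\theta\in\Real$, $q>0$ and $\gamma=\sqrt{\theta^2+q}$
\begin{align}
\label{Lap}
\E_\theta e^{-qI_T/2}&=e^{-\theta T/2}\Big(\cosh\gamma T-\frac\theta\gamma\sinh\gamma T+q\,r_T(\gamma)\Big)^{-1/2},\\
\label{Fish}
\I_T(\theta)&=\I^\circ_T(\theta)+e^{\theta T}r_T(|\theta|).
\end{align}
In particular, no noise gives smaller Fisher information than the Brownian motion. Furthermore, for all $\theta\in\Real$, $T>0$ and $x>0$,
\begin{equation}\label{tail}
\P_\theta\big(|\widehat\theta_T-\theta|\ge x\big)\le3\exp\Big(-\frac{Tx^2}{4|\theta|+6x}\Big).
\end{equation}
\end{thm}

\section{Proofs}

We do not use innovations. Instead we work with the integration operator on the Gaussian space of the noise, and show that its real part has rank at most two and trace $T/2$. Finite rank identities of this kind are familiar from the theory of difference kernels \cite{Sa96} and of de Branges spaces \cite{DM76}. For the mixed f.B.m. the same structure is visible in the two-dimensional Markov representation of \cite{CK19}.

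The likelihood is constructed in Section \ref{sec:lik} and Theorem \ref{thm4} is proved in Section \ref{sec:lap}. The remaining subsections prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

\subsection{The likelihood function}\label{sec:lik}
Let $\Ls$ be the real Hilbert space of functions $F\in L^2(\sigma/2\pi)$ with $F(-\lambda)=\overline{F(\lambda)}$. We identify a test function $g$ with $\widehat g\in\Ls$ and denote by $\Hs=\Hs_T$ the closure of the test functions. Note that $|\widehat g(z)|\le C_g/(1+|z|)$ in the closed upper half plane. By \eqref{spec}, $V(g)=\int_0^Tg\,dV$ extends to an isonormal Gaussian process on $\Hs$. The time reversal $Rg(t)=g(T-t)$ satisfies $\widehat{Rg}(z)=e^{izT}\widehat g(-z)$ and is a unitary involution of $\Hs$. We write $\|\cdot\|_p$ for the Schatten norms and $u\otimes v$ for the operator $F\mapsto\langle F,v\rangle u$.

On test functions define
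$$
K_\theta g(s)=\int_s^Te^{\theta(t-s)}g(t)dt,\qquad K=K_0 .
$$
Then $(1-\theta K)^{-1}=1+\theta K_\theta$ and $K_\theta=K(1-\theta K)^{-1}$, and
\begin{equation}\label{Kth}
\widehat{K_\theta g}(\lambda)=m_\theta(\lambda)\big(\widehat g(\lambda)-\widehat g(-i\theta)\big),\qquad m_\theta(\lambda):=\frac1{i\lambda-\theta}.
\end{equation}
For real $\theta\ne0$ we have $m_\theta,\overline m_\theta\in\Ls$, $|m_\theta|\le1/|\theta|$ and $m_\theta+\overline m_\theta=-2\theta|m_\theta|^2$. With $X(g)=\int_0^Tg\,dX$, equation \eqref{X} reads
\begin{equation}\label{XV}
X\big((1-\theta K)g\big)=V(g).
\end{equation}

The first lemma collects classical facts of prediction theory in the form we need. Let $\Po h(x+iy)=\frac y\pi\int\frac{h(\lambda)\,d\lambda}{(\lambda-x)^2+y^2}$ be the Poisson integral and $y_-=\max(-y,0)$.

\begin{lem}\label{lem:Sz}
Under \eqref{Sz}, for any test function $g$ and $z=x+iy$ with $y\ne0$,
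\begin{equation}\label{point}
|\widehat g(z)|\le\frac{\|g\|}{\sqrt{2|y|}}\exp\Big(Ty_--\frac12\Po\log f(x+i|y|)\Big).
\end{equation}
For each $n$, $\sup_{|z|\le n}|\widehat g(z)|\le C\|g\|$, where $C$ depends only on $n$, $T$ and an upper bound for $\int|\log f|(1+\lambda^2)^{-1}d\lambda$. With or without \eqref{Sz}, $\vk_T(-a)\uparrow\Lambda(a)/(4a^2)$ as $T\to\infty$ for all $a>0$.
\end{lem}

\begin{proof}
Let $y>0$. The function $U(w)=(w-\bar z)\widehat g(w)$ is bounded and analytic in the upper half plane, so $\log|U(z)|\le\Po\log|U|(z)$. By Jensen's inequality
$$
4y^2|\widehat g(z)|^2e^{\Po\log f(z)}\le\Po\big(|U|^2f\big)(z)=\frac y\pi\int|\widehat g|^2f\,d\lambda\le2y\|g\|^2 .
$$
This is \eqref{point} for $y>0$. For $y<0$ apply it to $Rg$. The local bound follows by averaging the subharmonic function $\log|\widehat g|$ over unit discs, since the area integral of $\Po|\log f|$ over a bounded set does not exceed a constant times $\int|\log f|(1+\lambda^2)^{-1}d\lambda$.

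Clearly $\vk_T(-a)$ is nondecreasing in $T$, and \eqref{point} at $z=ia$ gives $\vk_T(-a)\le\Lambda(a)/(4a^2)$. For the converse we use Szeg\H o's theorem \cite[Chapter 2]{Si05}. It states that for a finite measure $\nu$ on the unit circle, whose absolutely continuous part has density $w$ with respect to normalized arc length, the infimum of $\int|p|^2d\nu$ over polynomials with $p(0)=1$ equals $\exp\int\log w$. Let $\nu$ be the image of $\frac a\pi\frac{\sigma(d\lambda)}{\lambda^2+a^2}$ under the map $b(\lambda)=\frac{\lambda-ia}{\lambda+ia}$. By symmetry real polynomials suffice. The function $F(\lambda)=p(b(\lambda))/(a-i\lambda)$ satisfies $F(ia)=1/(2a)$ and $\|F\|^2=\frac1{2a}\int|p|^2d\nu$. Hence $F(ia)^2/\|F\|^2$ can be made to approach $\frac1{2a}e^{-\Po\log f(ia)}$. Finally, $F$ is the Fourier transform of $e^{-at}$ times a real polynomial on $[0,\infty)$. The truncations of this function to $[0,T]$ are test functions, whose transforms converge to $F$ both in $\Ls$ and at $ia$.
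\end{proof}

\begin{lem}\label{lem:K}
Suppose that $K$ extends to a compact operator on $\Hs$. Then:
\begin{enumerate}
\item[(a)] The spectrum of $K$ is $\{0\}$. For each real $\theta$ there is $k_\theta\in\Hs$ with $\widehat g(-i\theta)=\langle g,k_\theta\rangle$. In particular, $\vk_T(\theta)=\|m_\theta\|^2\|k_\theta\|^2$ for $\theta\ne0$.
\item[(b)] $K+K^*=u\otimes v+v\otimes u$ for some $u,v\in\Hs$, and $K$ is Hilbert--Schmidt.
\item[(c)] For all real $\theta$, $\trace(K_\theta+K_\theta^*)=T$ and $\trace K_\theta^2=\trace K_\theta^3=0$.
\item[(d)] For real $\theta\ne0$,
\begin{equation}\label{HS}
\|K_\theta\|_2^2=\vk_T(\theta)-\frac T{2\theta}+\frac1\theta\langle k_\theta,\overline m_\theta\rangle .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) By compactness, $1-\theta K$ is invertible on the complexification of $\Hs$ for all complex $\theta$ outside a discrete set. For a test function $g$, the vector function $\theta\mapsto(1+\theta K_\theta)g$ is entire. On a small circle around any given point its norm is at most $C\|g\|$, with $C$ independent of $g$. By the maximum principle the same bound holds at the center, so the exceptional set is empty. Thus all $K_\theta$ are bounded. For real $\theta\ne0$ we have $\|m_\theta\|>0$, and \eqref{Kth} shows that the functional $g\mapsto\widehat g(-i\theta)$ is bounded. Also $\widehat g(0)=\langle(1-\theta K)g,k_\theta\rangle$, which defines $k_0=(1-\theta K^*)k_\theta$.

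(b) Let $\theta\ne0$, $F\in\Hs$, $c=\langle F,k_\theta\rangle$ and $m=m_\theta$. By \eqref{Kth}, $K_\theta F=mF-cm$, and hence
\begin{align*}
\langle K_\theta F,F\rangle&=-\theta\|mF\|^2-c\langle F,m\rangle,\\
\|K_\theta F\|^2&=\|mF\|^2-2c\langle F,|m|^2\rangle+c^2\|m\|^2 .
\end{align*}
Since $m+2\theta|m|^2=-\overline m$, it follows that
\begin{equation}\label{key}
\langle K_\theta F,F\rangle+\theta\|K_\theta F\|^2=\langle F,k_\theta\rangle\Big(\langle F,\overline m_\theta\rangle+\theta\|m_\theta\|^2\langle F,k_\theta\rangle\Big).
\end{equation}
For $F=(1-\theta K)h$ the left side equals $\langle Kh,h\rangle$, and the right side is a product of two bounded linear forms in $h$. This gives the formula for $K+K^*$. By Sakhnovich's theorem \cite[Chapter I]{GK70}, a compact operator with spectrum $\{0\}$ is Hilbert--Schmidt if one of its Hermitian components is. Hence $K$ is Hilbert--Schmidt.

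(c) We have $RKRg(s)=\int_0^sg(t)dt$. Therefore $K+RKR=\mathbf 1_{[0,T]}\otimes k_0$, which has trace $T$. Adding the adjoint, we get
$$
2T=\trace(K+K^*)+\trace R(K+K^*)R=2\trace(K+K^*).
$$
The operators $K_\theta-K=\theta KK_\theta$, $K_\theta^2$ and $K_\theta^3$ are trace class with spectrum $\{0\}$. By Lidskii's theorem their traces vanish.

(d) Sum \eqref{key} over an orthonormal basis of $\Hs$ and use (c).
\end{proof}

Let $\xi$ be isonormal on $\Hs$ and let $N=\sum b_je_j\otimes e_j$ be a symmetric trace class operator. We write $\langle\xi,N\xi\rangle=\sum b_j\xi(e_j)^2$. If $1+N$ is strictly positive, then
\begin{equation}\label{Gauss}
\E\exp\big(-\tfrac12\langle\xi,N\xi\rangle\big)=\det(1+N)^{-1/2},
\end{equation}
and weighting by this exponential, once normalized, makes $\xi$ centered Gaussian with covariance $(1+N)^{-1}$. Put
$$
A_\theta=K_\theta+K_\theta^*,\qquad G_\theta=K_\theta K_\theta^* .
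$$

\begin{lem}\label{lem:lik}
The measures $\mu^T_\theta$, $\theta\in\Real$, are equivalent if and only if $K$ extends to a compact operator on $\Hs_T$. This is the case under \eqref{Sz}. If they are equivalent, \eqref{lik} holds with
$$
S_T=\tfrac12\big(\langle X,A_0X\rangle-T\big),\qquad I_T=\langle X,G_0X\rangle .
$$
Under $\mu^T_\theta$, with $\xi$ the isonormal process defined by \eqref{XV},
\begin{equation}\label{SI}
S_T-\theta I_T=\tfrac12\big(\langle\xi,A_\theta\xi\rangle-T\big),\qquad I_T=\langle\xi,G_\theta\xi\rangle,\qquad\I_T(\theta)=\|K_\theta\|_2^2 .
\end{equation}
Moreover, $A_\theta+2\theta G_\theta$ has rank at most two.
\end{lem}

\begin{proof}
By \eqref{XV}, $\E_\theta X(g)^2=\|(1-\theta K)^{-1}g\|^2$. Suppose that $\mu^T_\theta$ and $\mu^T_0$ are equivalent. By the Feldman--H\'ajek theorem \cite{Bog98}, this quadratic form is comparable to $\|g\|^2$ and differs from it by a Hilbert--Schmidt form. Hence $1-\theta K$ is bounded and invertible on $\Hs$, and the operator
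$$
N_\theta:=(1-\theta K)(1-\theta K^*)-1=-\theta A_0+\theta^2G_0
$$
is compact. Then $2KK^*=N_1+N_{-1}$ is compact, and so is $K$.

Conversely, let $K$ be compact. By Lemma \ref{lem:K}, $N_\theta$ is trace class and
$$
\frac d{d\theta}\log\det(1+N_\theta)=-\trace A_\theta=-T,
$$
so that
\begin{equation}\label{det}
\det\big(1-\theta A_0+\theta^2G_0\big)=e^{-\theta T}.
\end{equation}
Under $\mu_\theta^T$ the covariance of $X$ is $(1+N_\theta)^{-1}$. Hence \eqref{Gauss} gives equivalence and \eqref{lik}. Since $K\ne0$, we have $I_T>0$ a.s. Formulas \eqref{SI} and the claim about the rank follow from $X(F)=\xi((1-\theta K)^{-1}F)$ and
$$
(1-\theta K)^{-1}A_0(1-\theta K^*)^{-1}=A_\theta+2\theta G_\theta,\qquad
(1-\theta K)^{-1}G_0(1-\theta K^*)^{-1}=G_\theta .
$$

Finally, assume \eqref{Sz}. By Lemma \ref{lem:Sz}, the transforms of test functions with $\|g\|\le1$ form a normal family. So do the functions $\widehat{Kg}(z)=(\widehat g(z)-\widehat g(0))/(iz)$. In addition, uniformly over such $g$,
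$$
\int_{|\lambda|>n}|\widehat{Kg}|^2d\sigma\le\frac{4\pi}{n^2}+C\int_{|\lambda|>n}\frac{\sigma(d\lambda)}{\lambda^2}\xrightarrow[n\to\infty]{}0 .
$$
Hence these functions $Kg$ form a precompact subset of $\Hs$.
\end{proof}

Since the likelihood ratio is unique, for the mixed f.B.m. our $\widehat\theta_T$ is the estimator studied in \cite{CK19}.

\subsection{The Laplace transform}\label{sec:lap}
In this subsection we prove Theorem \ref{thm4}. By \eqref{lik} and \eqref{Gauss},
$$
\E_\theta e^{-qI_T/2}=\E_0e^{\theta S_T-\gamma^2I_T/2}=e^{-\theta T/2}D(\theta,\gamma)^{-1/2},
$$
where $D(\theta,\gamma):=\det(1-\theta A_0+\gamma^2G_0)$. Formula \eqref{Gauss} applies because the operator here equals $1+N_\theta+qG_0$, which is strictly positive.

Now fix $\gamma>0$ and regard $D$ as a function of $\theta\in\Real$. Let $u',v'$ be the images of the vectors $u,v$ of Lemma \ref{lem:K}(b) under $(1+\gamma^2G_0)^{-1/2}$. Then
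$$
D(\theta,\gamma)=\det(1+\gamma^2G_0)\Big(\big(1-\theta\langle u',v'\rangle\big)^2-\theta^2\|u'\|^2\|v'\|^2\Big).
$$
This is a polynomial in $\theta$ of degree at most two. The coefficient of $\theta^2$ is $-r_T(\gamma)$, where
$$
r_T(\gamma):=\det(1+\gamma^2G_0)\big(\|u'\|^2\|v'\|^2-\langle u',v'\rangle^2\big)\ge0
$$
is continuous in $\gamma\ge0$. By \eqref{det}, $D(\pm\gamma,\gamma)=e^{\mp\gamma T}$. These data determine the polynomial:
$$
D(\theta,\gamma)=\cosh\gamma T-\frac\theta\gamma\sinh\gamma T+(\gamma^2-\theta^2)r_T(\gamma).
$$
This proves \eqref{Lap}, and differentiation at $q=0$ gives \eqref{Fish}.

To prove \eqref{tail} we use the standard change of parameter (cf. \cite[Chapter 17]{LS2}): by \eqref{lik}, for $h\in\Real$ and $q\ge0$,
\begin{equation}\label{shift}
\E_\theta\exp\Big(h(S_T-\theta I_T)-\frac{h^2+q}2I_T\Big)=\E_{\theta+h}e^{-qI_T/2}.
\end{equation}
Take $h=\pm x$ and $q=x^2$. On the event $\{\pm(\widehat\theta_T-\theta)\ge x\}$ the exponent on the left is nonnegative. Since $r_T\ge0$, \eqref{Lap} shows that the probability of this event is at most $\Psi(\theta+h)^{-1/2}$, where
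$$
\Psi(b)=e^{bT}\Big(\cosh\gamma T-\frac b\gamma\sinh\gamma T\Big),\qquad\gamma=\sqrt{b^2+x^2}.
$$
For $b>0$,
$$
\Psi(b)-\Psi(-b)=2b\cosh bT\cosh\gamma T\Big(\frac{\tanh bT}b-\frac{\tanh\gamma T}\gamma\Big)\ge0 .
$$
Hence $\Psi(b)\ge\Psi(-|b|)\ge\frac12e^{(\gamma-|b|)T}$ for all real $b$. For $b=\theta+h$ we have
$$
\gamma-|b|=\frac{x^2}{\gamma+|b|}\ge\frac{x^2}{2|\theta|+3x}.
$$
Adding the two one-sided bounds gives \eqref{tail}, as $2\sqrt2<3$. \qed

\subsection{Convergence in distribution}\label{sec:dist}
We will use the following form of the continuity theorem.

\begin{lem}\label{lem:cont}
Let $(\Delta_n,J_n)$ and $(\Delta,J)$ be random vectors. Suppose that
$$
\E e^{s\Delta_n-(s^2+t)J_n/2}\to\E e^{s\Delta-(s^2+t)J/2}<\infty,\qquad s\in\Real,\ t>0 .
$$
Then $(\Delta_n,J_n)\xrightarrow d(\Delta,J)$.
\end{lem}

\begin{proof}
Weight the laws of $(\Delta_n,J_n)$ by $e^{-J_n/2}$. The moment generating functions of the weighted measures converge in a neighborhood of the origin, so these measures converge weakly. Hence the original laws converge vaguely, and their limit is a probability measure.
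\end{proof}

Fix $\theta\ne0$. Write $a=|\theta|$, $\I=\I_T(\theta)$, $\vk=\vk_T(\theta)$, $m=m_\theta$ and $k=k_\theta$. By \eqref{Fish}, $\I\ge\I_T^\circ(\theta)\to\infty$, exponentially fast if $\theta>0$. By \eqref{HS}, $|\I-\vk+T/(2\theta)|\le\sqrt\vk/a$. Therefore, for either sign of $\theta$,
\begin{equation}\label{Iasym}
\I=\Big(\frac T{2a}+\vk\Big)(1+o(1)),
\end{equation}
and $\vk/T\to\infty$ if $\theta>0$.

By \eqref{Kth}, as a map from $\Hs$ to $\Ls$,
\begin{equation}\label{rank1}
K_\theta F=mF-\langle F,k\rangle m .
\end{equation}
This is a rank one operator of norm $\sqrt\vk$ plus an operator of norm at most $1/a$. Hence the singular values $s_1\ge s_2\ge\dots$ of $K_\theta$ satisfy
\begin{equation}\label{sing}
|s_1-\sqrt\vk|\le1/a,\qquad s_2\le1/a .
\end{equation}

\begin{lem}\label{lem:loc}
For fixed $s\in\Real$ and $h=s/\sqrt\I$, we have $\|G_{\theta+h}-G_\theta\|_1=o(\I)$ as $T\to\infty$.
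\end{lem}

\begin{proof}
By \eqref{Iasym} the vectors $k/\sqrt\I$ are bounded in $\Ls$. For a fixed test function $g$, extended by zero, the number $\langle g,k\rangle=\widehat g(-i\theta)$ does not depend on $T$ once $T$ is large. Since these vectors lie in the closed span of all test functions, $k/\sqrt\I\to0$ weakly in $\Ls$. In particular, $\langle m,k\rangle=o(\sqrt\I)$.

From \eqref{rank1} we get $\|K_\theta^*k\|\le\|k\|(1/a+|\langle m,k\rangle|)$ and $K_\theta^2F=mK_\theta F-\langle F,K_\theta^*k\rangle m$. Thus
$$
\|K_\theta^2\|_2\le\sqrt\I/a+\sqrt\vk\,\big(1/a+|\langle m,k\rangle|\big)=o(\I).
$$
So $\|h^2K_\theta^2\|\to0$, while $\|hK_\theta\|\le|s|$. It follows that
$$
K_{\theta+h}-K_\theta=hK_\theta^2(1+hK_\theta)(1-h^2K_\theta^2)^{-1}
$$
has Hilbert--Schmidt norm $o(\sqrt\I)$. Since $\|K_\theta\|_2=\sqrt\I$, the claim follows.
\end{proof}

Any sequence $T\to\infty$ has a subsequence along which $\vk/\I\to p\in[0,1]$. Consider such a subsequence and let $W=1-p+p\zeta^2$. With independent standard normal $\xi_j$,
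$$
\langle\xi,G_\theta\xi\rangle=s_1^2\xi_1^2+(\I-s_1^2)+\sum_{j\ge2}s_j^2(\xi_j^2-1).
$$
By \eqref{sing}, $s_1^2/\I\to p$ and the last sum has variance at most $2\I/a^2$. Hence $\langle\xi,G_\theta\xi\rangle/\I\xrightarrow dW$. By \eqref{SI}, Lemma \ref{lem:loc} and the bound $\E|\langle\xi,N\xi\rangle|\le\|N\|_1$, the variable $J_T:=I_T/\I$ converges in distribution to $W$ under $\P_{\theta+h}$ as well.

Let $\Delta_T=(S_T-\theta I_T)/\sqrt\I$. By \eqref{shift}, for $s\in\Real$ and $t>0$,
$$
\E_\theta e^{s\Delta_T-(s^2+t)J_T/2}=\E_{\theta+h}e^{-tJ_T/2}\to\E e^{-tW/2}=\E e^{s\eta\sqrt W-(s^2+t)W/2}.
$$
Lemma \ref{lem:cont} now gives
\begin{equation}\label{joint}
(\Delta_T,J_T)\xrightarrow d(\eta\sqrt W,W).
\end{equation}
As $W>0$ a.s., we obtain $\sqrt{I_T}(\widehat\theta_T-\theta)\xrightarrow d\eta$ and $\sqrt\I(\widehat\theta_T-\theta)\xrightarrow d\eta/\sqrt W$. By \eqref{Iasym}, the second random variable in \eqref{main}, multiplied by $\sqrt\I$, has the same limit $\eta/\sqrt W$. This limit has a continuous distribution function, so \eqref{main} holds along the subsequence, and therefore as $T\to\infty$.

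Let $\theta<0$. If $\vk=o(T)$, then \eqref{main} gives \eqref{AN}. Otherwise $\vk/T\to c\in(0,\infty]$ along a sequence. Along it, $\sqrt T(\widehat\theta_T-\theta)$ converges to $\eta/\sqrt{1/(2a)+c\zeta^2}$, whose variance is less than $2a$. This proves the criterion in (a).

Part (b) follows from \eqref{main}, since $\vk/T\to\infty$ in both cases and $\eta/|\zeta|$ is a standard Cauchy variable. Part (c) follows from Lemmas \ref{lem:Sz} and \ref{lem:lik} and the relation $\vk_T(\theta)=e^{2\theta T}\vk_T(-\theta)$, which is obtained by replacing $g$ with $Rg$ in \eqref{kappa}.

\subsection{Convergence of moments}
By \eqref{tail}, for all $T\ge1$ and $x>0$,
$$
\P_\theta\big(\sqrt T|\widehat\theta_T-\theta|\ge x\big)\le3\exp\Big(-\frac{x^2}{4|\theta|+6x}\Big).
$$
Hence all powers of $\sqrt T|\widehat\theta_T-\theta|$ are uniformly integrable. This completes the proof of Theorem \ref{thm1}. \qed

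\begin{rem}
When $\theta<0$ and $\vk_T(\theta)=o(T)$, \eqref{joint} holds with $W=1$. By \eqref{lik}, the model is then locally asymptotically normal with information rate $1/(2|\theta|)$. Since $\sqrt\I(\widehat\theta_T-\theta)-\Delta_T\to0$ in probability, the m.l.e. is asymptotically efficient.
\end{rem}

\subsection{Rate of convergence}
The proof of Theorem \ref{thm2} uses an Edgeworth expansion for quadratic forms. It is of a standard type, but we need an explicit remainder.

\begin{lem}\label{lem:Edg}
Let $Y=\sum b_j(\xi_j^2-1)$ have unit variance, where $\xi_j$ are independent standard normal variables. Let $\beta=\E Y^3=8\sum b_j^3$ and $L=\sum b_j^4$. Then, with an absolute constant $C$,
$$
\sup_z\Big|\P(Y\le z)-\Phi(z)+\frac\beta6(z^2-1)\varphi(z)\Big|\le CL .
$$
\end{lem}

\begin{proof}
We have $\sum b_j^2=\frac12$, $b_j^2\le\sqrt L$ and $|\beta|\le6\sqrt L$. So we may assume that $L$ is small. Let $\phi$ be the characteristic function of $Y$ and $\psi(t)=e^{-t^2/2}(1+\beta(it)^3/6)$. By the inversion formula, the supremum is at most $\int|\phi(t)-\psi(t)|\,|t|^{-1}dt$.

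For $|t|\le\frac14L^{-1/4}$ we have $\log\phi(t)=-t^2/2+\beta(it)^3/6+O(Lt^4)$, and the last two terms together are at most $t^2/4$ in modulus. Hence $|\phi(t)-\psi(t)|\le CL(t^4+t^8)e^{-t^2/4}$ in this range. For all $t$, by concavity of the logarithm,
$$
|\phi(t)|=\prod_j(1+4b_j^2t^2)^{-1/4}\le\big(1+4\sqrt Lt^2\big)^{-1/(8\sqrt L)} .
$$
Therefore the integrals of $|\phi(t)/t|$ and $|\psi(t)/t|$ over $|t|>\frac14L^{-1/4}$ are $O(L)$.
\end{proof}

Let $\theta=-a<0$ and keep the notation of Section \ref{sec:dist}. Write $A=A_\theta$, $G=G_\theta$ and
$$
\rho=\sqrt{1+\vk},\qquad\tau=\frac\rho{\sqrt T},\qquad\eps=\frac1{\sqrt{2aT}},\qquad\delta=\frac1T+\tau^3 .
$$
In this subsection all constants depend only on $a$. We must show that the error in Theorem \ref{thm2} is $O(\delta)$. This is trivial if $\tau$ is bounded away from zero, so we assume that $\tau$ is small. Note that $\eps=O(\tau)$ and $(\eps+\tau^2+\delta)^2=O(\delta)$.

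\medskip\noindent
\emph{Step 1: traces.} The function $\overline m(\lambda)=1/(a-i\lambda)$ is the sum of the Fourier transform of the test function $e^{-at}\mathbf 1_{[0,T]}$ and of $e^{-aT}e^{i\lambda T}\overline m(\lambda)$. Hence $|\langle k,\overline m\rangle|\le\frac1{2a}+e^{-aT}\sqrt\vk=O(1)$, and \eqref{HS} gives
\begin{equation}\label{I2}
\I=\frac T{2a}+\vk+O(1).
\end{equation}
By \eqref{sing}, $\|K_\theta\|=O(\rho)$ and
\begin{equation}\label{S4}
\trace G^2=\|K_\theta\|_4^4=O(\rho^4+T)=O(T^2\delta).
\end{equation}
By Lemma \ref{lem:K}(c), $\trace A^2=2\I$ and $\trace A^3=3\trace AG$. The operator $A-2aG$ has rank at most two and norm $O(\rho^2)$. Therefore $\trace A(A-2aG)=O(\rho^3)$, that is,
\begin{equation}\label{AG}
\trace AG=\I/a+O(\rho^3).
\end{equation}

\medskip\noindent
\emph{Step 2: cumulants.} Let $|x|\le c/\tau$, where $c>0$ is a small constant. Put $y=2a\eps x$ and $N=A-2yG$. By \eqref{SI},
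$$
F_T(x)=\P(Y\le y\I),\qquad Y=\tfrac12\big(\langle\xi,N\xi\rangle-\trace N\big).
$$
The variance of $Y$ is $c_2=\frac12\trace N^2=\I-2y\trace AG+2y^2\trace G^2$. By \eqref{I2}--\eqref{AG},
$$
c_2/\I=1-4\eps x+O\big((1+x^2)\delta\big).
$$
This ratio is as close to $1$ as we wish if $c$ and $\tau$ are small enough. Consequently
\begin{equation}\label{z}
z:=\frac{y\I}{\sqrt{c_2}}=x\Big(\frac{2a\I}T\Big)^{1/2}\Big(\frac{c_2}{\I}\Big)^{-1/2}
=x\Big(1+2\eps x+\frac{a\vk}T+O\big((1+x^2)\delta\big)\Big),
\end{equation}
and $|z-x|\le|x|/2$.

Since $|y|\,\|K_\theta\|=O(1)$, both $\|A\|_4$ and $\|N\|_4$ are $O(\|K_\theta\|_4)$. So $\trace N^4/c_2^2=O(\delta)$ by \eqref{S4}. By H\"older's inequality for Schatten norms,
$$
|\trace N^3-\trace A^3|\le3\|2yG\|_2\max\big(\|A\|_4,\|N\|_4\big)^2=O\big(|y|T^2\delta\big).
$$
Thus the third moment of $Y/\sqrt{c_2}$ is
\begin{equation}\label{beta}
\beta=\frac{\trace N^3}{c_2^{3/2}}=\frac{3\I/a+O(\rho^3+|y|T^2\delta)}{c_2^{3/2}}=6\eps+O\big((1+x^2)\delta\big).
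\end{equation}

\medskip\noindent
\emph{Step 3: conclusion.} By Lemma \ref{lem:Edg}, $F_T(x)=\Phi(z)-\frac\beta6(z^2-1)\varphi(z)+O(\delta)$. Substitute \eqref{z} and \eqref{beta} and expand around $x$. Between $x$ and $z$ the normal density is at most $e^{-x^2/8}$, which absorbs all powers of $x$ in the remainders. We obtain
$$
F_T(x)=\Phi(x)+\Big(2\eps x^2+\frac{a\vk}Tx-\eps(x^2-1)\Big)\varphi(x)+O(\delta),\qquad|x|\le c/\tau,
$$
which is the claimed expansion. For $|x|\ge c/\tau$ the approximating function is within $O(\tau^3)$ of $\mathbf 1_{\{x>0\}}$. By monotonicity of $F_T$, the bound therefore extends to all $x$.

If $\vk=o(T)$, then $\delta=o(\eps+\vk/T)$, and the lower bound for $\sup_x|F_T-\Phi|$ is obtained at $x=1$. Under \eqref{Sz}, $\vk$ is bounded, and \eqref{BE} follows from $\max_x(1+x^2)\varphi(x)=2\varphi(1)$. \qed

\subsection{The neutrally stable case}
We now prove Theorem \ref{thm3}. The process $X_{Tt}/\sqrt{Tf(1/T)}$, $t\in[0,1]$, solves \eqref{X} with parameter $T\theta=c$. Its noise has spectral measure $\sigma_T(E)=T\sigma(E/T)/f(1/T)$, whose absolutely continuous part has density $f_T(\lambda)=f(\lambda/T)/f(1/T)$. The m.l.e. in this rescaled model is $T\widehat\theta_T$.

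For the rest of the proof the observation interval is $[0,1]$, and the index $T$ refers to the noise $\sigma_T$. The index $\star$ refers to the spectral density $f_\star(\lambda)=|\lambda|^{1-2H}$ of a constant multiple of $B^H$. Such a constant does not affect the law of the m.l.e.

We first check that, as $T\to\infty$,
\begin{equation}\label{conv}
\int\frac{|\sigma_T-\sigma_\star|(d\lambda)}{1+\lambda^2}\to0,\qquad
\int\frac{|\log f_T-\log f_\star|}{1+\lambda^2}d\lambda\to0 .
\end{equation}
Fix $0<\alpha<\min(2H,2-2H)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $\lambda_0>0$ such that, for large $T$ and $0<|\lambda|\le\lambda_0T$, both $f_T/f_\star$ and $f_\star/f_T$ are at most $2\max(|\lambda|^\alpha,|\lambda|^{-\alpha})$. We may assume that $\sigma$ is absolutely continuous on $[-\lambda_0,\lambda_0]$. Since $f_T\to f_\star$ pointwise, the integrals over $|\lambda|\le\lambda_0T$ vanish in the limit by dominated convergence. On the complement,
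$$
\int_{|\lambda|>\lambda_0T}\frac{\sigma_T(d\lambda)}{\lambda^2}=\frac1{Tf(1/T)}\int_{|\lambda|>\lambda_0}\frac{\sigma(d\lambda)}{\lambda^2}\to0,
$$
because $Tf(1/T)$ varies regularly with index $2H>0$. Also, by \eqref{Sz}, $\int_{|\lambda|>\lambda_0T}|\log f_T|\lambda^{-2}d\lambda=O(T^{-1}\log T)$. This proves \eqref{conv}.

The next lemma is a statement about Christoffel functions. Its proof follows the scaling and normal family method from the theory of orthogonal polynomials, cf. \cite{MNT}, \cite{Lu08}.

\begin{lem}\label{lem:Chr}
Fix $a>0$ and let $k^T$, $k^\star$ be the vectors $k_{-a}$ for the respective noises. Then $\|k^T\|_T\to\|k^\star\|_\star$ and $\langle k^T,\overline m_{-a}\rangle_T\to\langle k^\star,\overline m_{-a}\rangle_\star$.
\end{lem}

\begin{proof}
By \eqref{conv}, $\|g\|_T\to\|g\|_\star$ for each test function $g$. Hence $\liminf\|k^T\|_T\ge\|k^\star\|_\star$.

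For the opposite inequality, choose a sequence $T\to\infty$ and test functions $g_T$ with $\|g_T\|_T=1$ and $\widehat g_T(ia)\to\limsup\|k^T\|_T$. By Lemma \ref{lem:Sz} and \eqref{conv}, along a subsequence $\widehat g_T$ converges locally uniformly to an entire function $F$. Fatou's lemma gives $\|F\|_\star\le1$. Passing to the limit in \eqref{point}, we get
$$
|F(z)|\le(2|y|)^{-1/2}|z|^{H-\frac12}e^{y_-},\qquad z=x+iy,\ y\ne0 .
$$
Averaging over unit discs gives $|F(z)|\le C(1+|z|)^{1/2}e^{y_-}$ for all $z$. By the Paley--Wiener--Schwartz theorem, $F$ is the Fourier transform of a real distribution supported in $[0,1]$.

Let $\chi$ be a smooth probability density supported in $[0,1]$. For $0<\omega<1$, the function $F_\omega(z)=F(\omega z)\widehat\chi((1-\omega)z)$ is the transform of a smooth function supported in $[0,1]$, and $\|F_\omega\|_\star\le\omega^{H-1}$. Thus $F_\omega(ia)\le\omega^{H-1}\|k^\star\|_\star$. Letting $\omega\uparrow1$ gives $F(ia)\le\|k^\star\|_\star$, which proves the first claim.

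For any test function $g$ we now have
$$
\|k^T-g\|_T^2=\|k^T\|_T^2-2\widehat g(ia)+\|g\|_T^2\to\|k^\star-g\|_\star^2,
$$
and the limit can be made arbitrarily small by the choice of $g$. By \eqref{conv}, $\langle g,\overline m_{-a}\rangle_T\to\langle g,\overline m_{-a}\rangle_\star$ and $\|m_{-a}\|_T\to\|m_{-a}\|_\star$. The second claim follows.
\end{proof}

By Lemma \ref{lem:Chr} and \eqref{HS}, the Fisher information of the rescaled model converges to that of the limit model at every negative value of the parameter. By \eqref{Fish}, the function $r$ of the rescaled model then converges pointwise on $(0,\infty)$. Hence the Laplace transforms \eqref{Lap} converge for all values of the parameter and all $q>0$. In view of \eqref{shift} and Lemma \ref{lem:cont}, the pair $(S-cI,I)$ of the rescaled model converges in distribution to that of the limit model, where $I>0$ a.s. So the ratio $S/I$ converges as well. The moments converge because, by \eqref{tail},
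$$
\P_{c/T}\big(|T\widehat\theta_T-c|\ge x\big)\le3\exp\Big(-\frac{x^2}{4|c|+6x}\Big).
$$
This proves Theorem \ref{thm3}. \qed

\section{Concluding remarks}\label{sec:3}

\subsection{A stable process with Cauchy limit}
Let $V$ be the Brownian motion with its low frequencies removed: $\sigma(d\lambda)=\mathbf 1_{\{|\lambda|>1\}}d\lambda$. It is continuous, since the removed part is smooth. The form $\|g\|_{L^2}^2-\|g\|^2$ is compact on $L^2[0,T]$. It is also strictly smaller than $\|g\|^2_{L^2}$ for $g\ne0$, because $\widehat g$ is entire. Hence the norms of $\Hs_T$ and $L^2[0,T]$ are equivalent, $K$ is compact and the likelihood exists.

By the Paley--Wiener theorem, $\Hs_T$ contains the function
$$
F(z)=e^{izT/2}\,\frac{\sin\big(\frac T2\sqrt{z^2-1}\big)}{\sqrt{z^2-1}} .
$$
For $|\lambda|>1$ we have $|F(\lambda)|^2\le\min\big(T^2,(\lambda^2-1)^{-1}\big)$, so $\|F\|^2=O(\log T)$. Evaluating $F$ at $i|\theta|$, we find that for all $\theta<0$ and large $T$
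$$
\vk_T(\theta)\ge\frac{c(\theta)}{\log T}\exp\Big(\big(\sqrt{1+\theta^2}-|\theta|\big)T\Big),\qquad c(\theta)>0 .
$$
Thus \eqref{AN} fails. By Theorem \ref{thm1}(b), the m.l.e. converges exponentially fast to a Cauchy limit, although the process is stable.

\subsection{A deterministic noise with normal limit}
Let $\ell_1=\frac12$ and $\ell_{n+1}=\frac12\exp(-n^2-1/\ell_n)$. Choose disjoint intervals $E_n\subset[0,1]$ of lengths $\ell_n$. Let $\sigma$ have density $f(\lambda)=e^{-1/\ell_n}$ when $|\lambda|\in E_n$, and $f=1$ elsewhere. Then \eqref{Sz} fails. The likelihood exists by the previous example, since $\mathbf 1_{\{|\lambda|>1\}}\le f\le1$.

Let $f_n$ be obtained from $f$ by resetting it to $1$ on $\pm E_j$ for all $j>n$, and let $\|\cdot\|_{(n)}$ be the corresponding norm. Since $|\widehat g(\lambda)|^2\le T\|g\|_{L^2}^2$ and $f_n\ge e^{-1/\ell_n}$,
$$
\|g\|_{(n)}^2-\|g\|^2\le T\ell_{n+1}e^{1/\ell_n}\|g\|_{(n)}^2\le\tfrac12\|g\|_{(n)}^2,\qquad T\le e^{n^2}.
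$$
Applying \eqref{point} to $f_n$, we get $\vk_T(\theta)\le Ce^{Cn}$ for $\theta<0$ and such $T$, with $C=C(\theta)$. Hence $\vk_T(\theta)=\exp O(\sqrt{\log T})=o(T)$, and \eqref{AN} holds for all $\theta<0$.

\subsection{The initial condition}
Suppose that the process starts from a known constant $x_0$. Then $\theta x_0\langle g,k_0\rangle$ is added to the right side of \eqref{XV}. By the Cameron--Martin formula the likelihood keeps the form \eqref{lik}, and \eqref{SI} becomes
$$
S_T-\theta I_T=\tfrac12\big(\langle\xi,A_\theta\xi\rangle-T\big)+x_0\,\xi(k_\theta),\qquad I_T=\|K_\theta^*\xi+x_0k_\theta\|^2 .
$$
If $\theta<0$ and $\vk_T(\theta)=o(T)$, the new terms change $S_T-\theta I_T$ and $\sqrt{I_T}$ by $o(\sqrt T)$ in probability. By Anderson's inequality, the shift can only decrease $\E_\theta e^{-qI_T/2}$, so \eqref{tail} remains valid. Hence under this condition, and in particular under \eqref{Sz}, the limit \eqref{AN} holds with all moments for any $x_0$.

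\subsection{The case $\theta=0$ without regular variation}
By \eqref{tail}, at $\theta=0$ the variables $T\widehat\theta_T$ have uniformly exponential tails for every noise admitting a likelihood. We have identified their limit only under the assumptions of Theorem \ref{thm3}, and we do not claim that these assumptions are necessary.

\end{document}
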